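\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\done}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\title{The Rectilinear Crossing Constant in High Dimension:\\
Sylvester's Problem for Arbitrary Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Scheinerman and Wilf, finding the asymptotic rectilinear
crossing number of $K_n$ amounts to finding the largest probability that four
independent, identically distributed points in the plane have a triangle as
their convex hull. Let $S(d,k)$ be the supremum, over all distributions with a
density in $\R^d$, of the probability that $d+1+k$ such points have a simplex as
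their convex hull. We prove that
\[
S(d,k)=2^{-d}\,\Theta\!\left(\sqrt{d/k}\right)^{k}
\qquad\mbox{for }\log_2 d\le k\le d .
\]
If the simplex must also contain a prescribed point, the same formula holds for
every $1\le k\le d$. The construction uses about $\sqrt{d^3/k}$ clusters. The
matching bound comes from a strengthening of the continuous Upper Bound Theorem
of Wagner and Welzl.

For $d+2$ points the construction gives $S(d,1)\ge(\sqrt{3/e}-o(1))\sqrt d/2^d$,
whereas we show that the supremum over centrally symmetric distributions is
exactly $2/2^d$. A factor of order $\sqrt d$ in $S(d,1)$ remains open.
\end{abstract}

{\bf keywords} rectilinear crossing number, Sylvester's problem, random simplex,
Upper Bound Theorem

\section{Introduction and History}

Four vertices of a rectilinear drawing of $K_n$ produce a crossing unless their
convex hull is a triangle. Scheinerman and Wilf \cite{SW} used this to show that
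the {\bf rectilinear crossing constant}
$q_2=\lim\overline{cr}(K_n)/\binom n4$ is the infimum in Sylvester's four point
problem. Brodsky, Durocher, and Gethner \cite{BDG} proved $q_2\le 6467/16848$
with drawings built from three flattened clusters, which they call
clustervertices, and asked whether a larger number of clustervertices can do
better. Later work gave $0.379972<q_2<0.380450$ \cite{ACFLS,ADFGH}.

The problem makes sense in every dimension. Let $q_d$ be the least limiting
proportion of $(d+2)$-subsets in convex position in a large set of points in
general position in $\R^d$. The probability that $d+2$ random points fail to be
in convex position has been computed for the ball \cite{Kingman}, for the normal
distribution \cite{FNP}, and for the beta and beta prime distributions
\cite{GK}. For the Cauchy distribution, for example, it has order $d\pi^{-d}$
(see \cite{GK}). For arbitrary distributions the main tool is a theorem of
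Wagner and Welzl \cite{WW}, extending a formula of Wendel \cite{Wendel}: a random
simplex contains a given point with probability at most $2^{-d}$. It follows that
$d+1+k$ random points have a simplex as their hull with probability at most
$\binom{d+1+k}{k}2^{-d}$, which is $2^{-d}\,\Theta(d/k)^k$ for $k\le d$. We know
of no earlier result that decides whether this estimate has the right order.

We show that it does not. For $\log_2d\le k\le d$, the truth is obtained by
replacing $d/k$ with its square root. For simplices that contain a prescribed
point this holds down to $k=1$. Section~2 gives the construction, which uses far
more than the $d+1$ clustervertices that the planar picture suggests. Section~3
gives the upper bound, and also solves Sylvester's problem exactly for centrally
symmetric distributions.

Two limitations should be stated at once. Our results do not change the bounds
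on the planar constant $q_2$. Also, for $k=1$ without a prescribed point, we
place $2^d(1-q_d)$ only between the orders $\sqrt d$ and $d$.

\section{Construction with Many Clustervertices}

\subsection{Introduction}
Place the points on short segments, all aimed at the origin. Suppose that a
sample meets exactly $d+1$ of the segments, and that these segments surround the
origin. Then the outermost sample point of each segment is a vertex of the hull,
and every other sample point is interior. Using few segments makes it likely
that two points share one. Using many makes it more likely that $d+1$ points
fall on distinct segments surrounding the origin. We count both effects and find
their point of balance.

\subsection{Definitions}
Throughout, $d\ge2$ and $N=d+1$. A {\bf distribution} is a probability measure
on $\R^d$ with a density. Independent points drawn from a distribution are almost
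surely in general position: no $N$ of them lie in a hyperplane.

A finite set is {\bf simplicial} if its convex hull is a $d$-dimensional
simplex. It is {\bf centred at $o$} if, in addition, that simplex contains the
point $o$. Let $p_k(\mu)$ be the probability that $N+k$ independent points from
$\mu$ form a simplicial set, and let $p_k(\mu,o)$ be the probability that they
form a set centred at $o$. We study
\[
S(d,k)=\sup_\mu p_k(\mu),\qquad S^\circ(d,k)=\sup_{\mu,o}p_k(\mu,o).
\]
Clearly $S^\circ(d,k)\le S(d,k)$.

The argument of \cite{SW} identifies $S(d,k)$ with an extremal constant for
finite sets. Let $s_n$ be the largest proportion of simplicial $(N+k)$-subsets
among $n$ points in general position. Drawing the $n$ points from $\mu$ shows that
$p_k(\mu)\le s_n$. Replacing the points of an optimal set by tiny balls of equal
mass shows that $S(d,k)\ge s_n\bigl(1-\binom{N+k}2/n\bigr)$. Thus
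$s_n\to S(d,k)$, and in particular $q_d=1-S(d,1)$.

Let $\Delta$ be the simplex spanned by $N$ independent points from $\mu$, and
call $M=\mu(\Delta)$ its {\bf content}. We write $\E[Y;\mathcal A]$ for the
expectation of $Y$ times the indicator of the event $\mathcal A$. A simplicial
set has only one set of vertices, so
\begin{equation}\label{eq:moments}
p_k(\mu)=\binom{N+k}{k}\E[M^k],\qquad
p_k(\mu,o)=\binom{N+k}{k}\E[M^k;\,o\in\Delta].
\end{equation}

\subsection{Counting Toolbox}

\subsubsection{Directions That Surround the Origin}
We use Gale's alternating moment curve \cite{Gale}, which is the Gale transform
of a cyclic polytope. For $1\le i\le n$ put
\[
v_i=(-1)^i\,\alpha_i\,(1,i,i^2,\ldots,i^{d-1}),\qquad \alpha_i>0 .
\]
Any $d$ of these vectors are linearly independent, by the Vandermonde
determinant. We choose the scalars $\alpha_i$ generically, so that no $N$ of the
points $v_i$ lie in a hyperplane.

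Call a set of integers {\bf alternating} if the parities of its elements, read
in increasing order, alternate. Let $i_0<\cdots<i_d$. Divided differences of
order $d$ vanish on polynomials of smaller degree. Hence the linear dependence
among $v_{i_0},\ldots,v_{i_d}$, which is unique up to scale, is
\begin{equation}\label{eq:dependence}
\sum_{j=0}^d\frac{(-1)^{i_j}}{\alpha_{i_j}\prod_{l\ne j}(i_j-i_l)}\;v_{i_j}=0 .
\end{equation}
The $j$th coefficient has sign $(-1)^{i_j+d-j}$, and for an alternating set all
of these signs agree. In that case, for any $t_0,\ldots,t_d>0$, the points
$t_jv_{i_j}$ span a simplex with the origin in its interior.

\subsubsection{$A(n,r)$: Alternating Sets}
Let $A(n,r)$ be the number of alternating sets $i_1<\cdots<i_r$ in
$\{1,\ldots,n\}$. The count is classical. If $i_1$ is odd, the numbers
$(i_j+j)/2$ form an arbitrary $r$-subset of
$\{1,\ldots,\lfloor (n+r)/2\rfloor\}$. If $i_1$ is even, subtract one from every
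element first. Thus
\begin{equation}
A(n,r)=\binom{\lfloor (n+r)/2\rfloor}{r}+\binom{\lfloor (n+r-1)/2\rfloor}{r}.
\end{equation}
Suppose that $n>r$ and that $n+r$ is odd. The two terms are then equal. Pairing
the factors $j$ and $r-1-j$ gives
\[
\frac{r!\,A(n,r)}{n^r}
=2^{1-r}\prod_{j=0}^{r-1}\left(1+\frac{r-1-2j}{n}\right)
=2^{1-r}\prod_{j=0}^{r-1}\left(1-\frac{(r-1-2j)^2}{n^2}\right)^{1/2}.
\]
Since $\sum_j(r-1-2j)^2\le r^3/3$ and $\ln(1-x)\ge -x/(1-x)$, we obtain
\begin{equation}\label{eq:alt}
\frac{r!\,A(n,r)}{n^r}\ \ge\ 2^{1-r}\exp\left(-\frac{r^3}{6(n^2-r^2)}\right).
\end{equation}

\subsubsection{Thickening the Clustervertices}
Fix a small $\epsilon>0$. The $i$th {\bf clustervertex} is the segment
$\{tv_i:1\le t\le1+\epsilon\}$. Let $\nu_n$ be the measure that chooses one of
the $n$ clustervertices uniformly and then a uniform point on it.

The measure $\nu_n$ has no density. We obtain a distribution by adding to each
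point an independent vector, uniform in a ball of radius $\delta$. In every event
counted below, some $N$ points span a $d$-dimensional simplex and certain other
points lie in its {\it interior}. Such an event survives small perturbations. By
Fatou's lemma, any lower bound on its probability under $\nu_n$ therefore holds
for the thickened distribution, up to an error that tends to zero with $\delta$.
So we may compute with $\nu_n$.

\subsection{Balancing the Number of Clustervertices}

\subsubsection{Any Number of Interior Points}
Let $1\le k\le N$, and draw $N+k$ points from $\nu_n$. Suppose that the
clustervertices they occupy form an alternating set of size $N$. The outermost
points span a simplex with the origin in its interior. Almost surely, each of the
other points lies strictly between the origin and a vertex, and so is interior
too.

The number of maps from $N+k$ points onto $N$ given clustervertices is $N!$
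times a Stirling number of the second kind. That Stirling number is the sum of all
monomials of degree $k$ in $1,2,\ldots,N$, so it is at least
$(1+\cdots+N)^k/k!\ge(N^2/2k)^k$. Hence
\begin{equation}
S^\circ(d,k)\ \ge\ \frac{N!\,A(n,N)}{n^N}\left(\frac{N^2}{2kn}\right)^k .
\end{equation}
Put $\rho=\sqrt{N^3/k}\ge N$. Choose $n$ with $n+N$ odd and
$2\rho\le n\le2\rho+2\le3\rho$. Then $n^2-N^2\ge3\rho^2$, so by (\ref{eq:alt})
the first factor is at least $2^{-d}e^{-k/18}$. The second factor is at least
$(\frac16\sqrt{N/k})^k$. As $6e^{1/18}<7$, this gives
\begin{equation}\label{eq:lower}
S^\circ(d,k)\ \ge\ 2^{-d}\left(\frac17\sqrt{\frac Nk}\right)^k .
\end{equation}

\subsubsection{One Interior Point}
For Sylvester's problem itself we gain by not insisting that the simplex contain
the origin. Draw $d+2$ points. Suppose that two of them lie on clustervertex $i$,
and that the rest lie on a set $J$ of $d$ other clustervertices. Suppose also that
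$J$ becomes alternating when $i$ is deleted from $\{1,\ldots,n\}$ and the
remaining indices are renumbered consecutively. Apply (\ref{eq:dependence}) to
$J\cup\{i\}$. For an element of $J$ above $i$, deleting $i$ lowers both its value
and its rank by one. Therefore all coefficients indexed by $J$ have the same sign.

Let $F$ be the simplex of dimension $d-1$ spanned by the $d$ points on $J$. It
follows that the line $\R v_i$ meets $F$ at a relative interior point $\tau v_i$.
The line is not contained in the hyperplane of $F$, because that hyperplane
misses the origin. When $\epsilon=0$ we have $\tau\ne1$, by the choice of the
scalars $\alpha_j$. So for small enough $\epsilon$ we always have
$\tau\notin[1,1+\epsilon]$. The two points on clustervertex $i$ then lie on the
same side of $F$, and the nearer is interior to the simplex spanned by $F$ and
the farther. Counting the choices gives
\begin{equation}\label{eq:L}
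S(d,1)\ \ge\ L(d,n):=\binom{d+2}{2}\,\frac{d!\,A(n-1,d)}{n^{d+1}} .
\end{equation}
Take $n+d$ even and $n=\sqrt{d^3/3}+O(1)$. Then $\binom{d+2}2/n\sim\sqrt{3d}/2$
and $(1-1/n)^d\to1$. In (\ref{eq:alt}), applied to $A(n-1,d)$, the exponential
tends to $e^{-1/2}$. Thus
\begin{equation}\label{eq:sylv}
S(d,1)\ \ge\ \left(\sqrt{3/e}-o(1)\right)\frac{\sqrt d}{2^d}.
\end{equation}

\section{Matching Asymptotics}

We now show that the trade-off in Section~2 is forced on every distribution. We
use the following theorem of Wagner and Welzl \cite{WW}. For every distribution
$\mu$ on $\R^d$, every point $o$, and every $m\ge N$, independent points
$x_1,\ldots,x_m$ from $\mu$ satisfy
\begin{equation}\label{eq:WW}
\Prob\bigl(o\in\conv\{x_1,\ldots,x_m\}\bigr)\ \le\
2^{1-m}\sum_{i=0}^{m-N}\binom{m-1}{i}.
\end{equation}
The case $m=N$ says that $\Prob(o\in\Delta)\le2^{-d}$, with no information about
the content of $\Delta$. We use $m\approx3N/2$ instead. If the hull of $m$ points
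contains $o$, then random heights select one simplex containing $o$ from among
them. We show that a simplex of large content is much more likely to be selected.
By (\ref{eq:WW}), such simplices must be rare.

\subsection{Lifting the Points}
Fix $\mu$ and $o$, and put $r=\lfloor N/2\rfloor$ and $m=N+r$. For $1\le i\le r$,
the ratio of $\binom{m-1}{i-1}$ to $\binom{m-1}{i}$ is $i/(m-i)\le r/N$. Therefore
\begin{equation}\label{eq:tail}
\sum_{i=0}^{r}\binom{m-1}{i}\ \le\ \frac{1}{1-r/N}\binom{m-1}{r}
=\frac{1}{1-r^2/N^2}\binom mN\ \le\ \frac43\binom mN .
\end{equation}

Give each point $x_i$ an independent standard normal {\bf height} $\xi_i$. For an
$N$-subset $I$ of $\{1,\ldots,m\}$, let $\Delta_I$ be the simplex spanned by its
points. Let $\varphi_I$ be the affine function with $\varphi_I(x_i)=\xi_i$ for
$i\in I$. Call $I$ {\bf lowest} if $o$ is interior to $\Delta_I$ and
$\xi_j>\varphi_I(x_j)$ for every $j\notin I$.

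At most one subset is lowest. Indeed, suppose that $I\ne J$ are both lowest, and
write $o=\sum_{j\in J}\lambda_jx_j$ with positive $\lambda_j$ of sum one. Then
\[
\varphi_I(o)=\sum_{j\in J}\lambda_j\varphi_I(x_j)
<\sum_{j\in J}\lambda_j\xi_j=\varphi_J(o),
\]
and the reverse inequality follows in the same way, a contradiction.

We next count lowest subsets in expectation. This way of counting optimal bases
is standard in the study of random linear programs \cite{GW,CG}. Let
$I=\{1,\ldots,N\}$, $\Delta=\Delta_I$, and $\xi=(\xi_1,\ldots,\xi_N)$. For
$z\in\R^d$, let $c(z)\in\R^N$ be the vector of barycentric coordinates of $z$ with
respect to $\Delta$, so that $\varphi_I(z)=\langle c(z),\xi\rangle$. Writing
$\Phi$ for the standard normal distribution function, define the {\bf imbalance}
\begin{equation}\label{eq:T}
T(\xi)=\int\Bigl(1-2\Phi\bigl(\langle c(z),\xi\rangle\bigr)\Bigr)\,d\mu(z)
\ \in\ [-1,1].
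\end{equation}
Given the first $N$ points and their heights, each of the other $r$ points
satisfies $\xi_j>\varphi_I(x_j)$ independently, with probability $(1+T(\xi))/2$.
Almost surely $o$ is not on the boundary of $\Delta$. The expected number of
lowest subsets is therefore
\[
\binom mN\,2^{-r}\;\E\bigl[(1+T(\xi))^r;\ o\in\Delta\bigr].
\]
There is at most one lowest subset, and none unless $o$ is in the hull of the $m$
points. So this expectation is at most the left side of (\ref{eq:WW}). Together
with (\ref{eq:tail}), this gives
\begin{equation}\label{eq:budget}
\E\bigl[(1+T(\xi))^r;\ o\in\Delta\bigr]\ \le\ \frac43\,2^{-d}.
\end{equation}

\subsection{Sliding the Heights}
In this subsection the vertices of $\Delta$ are fixed, and $\E_\xi$ denotes
expectation over their heights only. Since $T(-\xi)=-T(\xi)$, the imbalance is a
symmetric random variable. Also $1+u\ge2^u$ for $0\le u\le1$. With
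$\theta=r\ln2$, it follows that
\begin{equation}\label{eq:exp}
\E_\xi(1+T)^r\ \ge\ \tfrac12\,\E_\xi(1+|T|)^r\ \ge\ \tfrac12\,\E_\xi\,e^{\theta T}.
\end{equation}

Now slide all $N$ heights down by the same amount $\beta$, where $0\le\beta\le1$.
Let $\one=(1,\ldots,1)$. The usual change of variables for a shifted Gaussian,
followed by Jensen's inequality, gives
\begin{eqnarray}
\E_\xi\,e^{\theta T(\xi)}
&=&\E_\xi\exp\Bigl(\theta\,T(\xi-\beta\one)+\beta\langle\one,\xi\rangle
-\tfrac12N\beta^2\Bigr)\nonumber\\
&\ge&\exp\Bigl(\theta\,\E_\xi T(\xi-\beta\one)-\tfrac12N\beta^2\Bigr).
\label{eq:shift}
\end{eqnarray}
Barycentric coordinates sum to one, so the slide lowers $\varphi_I$ by exactly
$\beta$ at every point of $\R^d$. If $\eta$ is a further independent standard
normal variable, then $\eta-\langle c(z),\xi\rangle$ is normal with mean zero and
variance $1+|c(z)|^2$. Hence
\[
\E_\xi\,\Phi\bigl(\langle c(z),\xi\rangle-\beta\bigr)
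=\Prob\bigl(\eta-\langle c(z),\xi\rangle\le-\beta\bigr)
=1-\Phi\left(\frac{\beta}{\sqrt{1+|c(z)|^2}}\right),
\]
and so
\begin{equation}
\E_\xi T(\xi-\beta\one)
=\int\left(2\Phi\left(\frac{\beta}{\sqrt{1+|c(z)|^2}}\right)-1\right)d\mu(z).
\end{equation}
The integrand is nonnegative everywhere, so the points outside $\Delta$ cannot
cancel the contribution of those inside. For $z\in\Delta$ the coordinates of
$c(z)$ are nonnegative, and so $|c(z)|\le1$. The function $2\Phi(\beta/\sqrt2)-1$
is concave on $[0,1]$, vanishes at $0$, and exceeds $0.52$ at $1$. Therefore
\begin{equation}
\E_\xi T(\xi-\beta\one)\ \ge\ M\beta/2 .
\end{equation}

The exponent in (\ref{eq:shift}) is thus at least $\theta M\beta/2-N\beta^2/2$.
This quadratic is largest at $\beta=\theta M/(2N)\le1$, where its value is
$\theta^2M^2/(8N)$. Since $r\ge N/3$ and $(\ln2)^2/72>1/150$, we conclude from
(\ref{eq:exp}) that
\begin{equation}\label{eq:gain}
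\E_\xi(1+T)^r\ \ge\ \tfrac12\,e^{NM^2/150}.
\end{equation}

\subsection{Bounds for All Distributions}

\begin{theorem}\label{thm:content}
For every distribution $\mu$ on $\R^d$ and every point $o$,
\begin{equation}\label{eq:content}
\E\bigl[e^{NM^2/150};\ o\in\Delta\bigr]\ \le\ \frac83\,2^{-d}.
\end{equation}
This is sharp apart from the constants: for $0<a\le1/6$,
\begin{equation}\label{eq:sharp}
\frac12\,e^{-2Na^2}\ \le\
2^d\sup_{\mu,o}\Prob(o\in\Delta\mbox{ and }M\ge a)\ \le\ \frac83\,e^{-Na^2/150}.
\end{equation}
\end{theorem}

\proof
Substituting (\ref{eq:gain}) into (\ref{eq:budget}) gives (\ref{eq:content}).
Markov's inequality then gives the upper bound in (\ref{eq:sharp}).

For the lower bound, take $o=0$ and the measure $\nu_n$, where $n+N$ is odd and
$N/(3a)\le n\le N/(2a)$. Such an $n$ exists because the interval has length at
least $N\ge3$. Since $n\ge2N$, inequality (\ref{eq:alt}) shows that $N$ points
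occupy an alternating set of size $N$ with probability at least
$2^{-d}\exp(-2N^3/(9n^2))\ge2^{-d}e^{-2Na^2}$. Given this event, the interior of
$\Delta$ contains the origin and has measure at least $(u_1+\cdots+u_N)/n$. Here
$u_j$ is the fraction of its clustervertex that lies between the $j$th point and
the origin. The $u_j$ are independent and uniform in $[0,1]$, so this measure
strictly exceeds $N/(2n)\ge a$ with probability at least $1/2$. The bound passes to
the thickened distributions as $\delta\to0$, by Fatou's lemma applied first to
the content and then to the event.\done

\begin{theorem}\label{thm:main}
Let $d\ge2$, $N=d+1$, and $1\le k\le N$. Then
\begin{equation}\label{eq:centred}
\left(\frac17\sqrt{\frac Nk}\right)^{k}\ \le\ 2^dS^\circ(d,k)\ \le\
\left(29\sqrt{\frac Nk}\right)^{k}\cdot\frac83
\end{equation}
and
\begin{equation}\label{eq:general}
\left(\frac17\sqrt{\frac Nk}\right)^{k}\ \le\ 2^dS(d,k)\ \le\
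\left(29\sqrt{\frac Nk}\right)^{k}\cdot\sqrt{\frac Nk}\ .
\end{equation}
\end{theorem}

\proof
Both lower bounds follow from (\ref{eq:lower}).

For $j\ge1$, the maximum of $a^je^{-Na^2/150}$ over $a\ge0$ is
$(75j/(eN))^{j/2}$. Put $b=\sqrt{75k/(eN)}$. Theorem~\ref{thm:content} gives, for
every point $o$,
\begin{equation}\label{eq:mom}
\E[M^j;\ o\in\Delta]\ \le\ \frac83\,2^{-d}\,b^j\qquad(0\le j\le k).
\end{equation}
Since $k\le N$ and $300e<29^2$, we also have
\begin{equation}\label{eq:binom}
\binom{N+k}{k}b^k\ \le\ \left(\frac{2eN}{k}\right)^kb^k
=\left(\frac{300eN}{k}\right)^{k/2}\le\left(29\sqrt{\frac Nk}\right)^k.
\end{equation}
Now (\ref{eq:moments}), (\ref{eq:mom}) with $j=k$, and (\ref{eq:binom}) give the
upper bound in (\ref{eq:centred}).

To remove the prescribed point, let one of the interior points play its role. By
Fubini's theorem and (\ref{eq:mom}) with $j=k-1$,
\[
\E[M^k]=\int\E[M^{k-1};\ y\in\Delta]\,d\mu(y)\ \le\ \frac{8}{3b}\,2^{-d}\,b^k .
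\]
As $8/(3b)<\sqrt{N/k}$, the upper bound in (\ref{eq:general}) follows from
(\ref{eq:moments}) and (\ref{eq:binom}).\done

For $k\ge\log_2d$, the last factor in (\ref{eq:general}) is at most $2^k$, which
gives the formula in the abstract. For every $k\le N$,
\[
\ln\bigl(2^dS(d,k)\bigr)=\frac k2\ln\frac Nk+O\left(k+\ln\frac Nk\right).
\]
The first term is therefore the exact asymptotic value whenever $k\to\infty$ and
$k=o(d)$. In the same range, the bound $\binom{N+k}k2^{-d}$ gives twice that term.

\subsection{Centrally Symmetric Distributions}
By Wendel's formula \cite{Wendel}, distributions that are symmetric about $o$
attain equality in (\ref{eq:WW}). One might expect them to be the best candidates
for Sylvester's problem. In fact they fall short of (\ref{eq:sylv}) by a factor of
order $\sqrt d$. The planar case of the next theorem goes back to work on
centrally symmetric drawings of $K_n$ \cite{ADF}.

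\begin{theorem}\label{thm:sym}
The supremum of $p_1(\mu)$ over all centrally symmetric distributions on $\R^d$
is $2^{1-d}$.
\end{theorem}

\proof
Let $\mu$ be symmetric about the origin. Draw $x_1,\ldots,x_{d+2}$ from $\mu$, and
multiply them by independent uniform signs $s_i$. This does not change their joint
law. Almost surely any $d$ of the $x_i$ are linearly independent, and the points
$s_ix_i$ are in general position for every sign vector $s$. Each signed set then
has a unique affine dependence up to scale, with no zero coefficient. We fix such
$x_i$ and count the sign vectors that give a simplicial set.

Let $W=\{w:\sum_iw_ix_i=0\}$, a space of dimension two. On the line
$W_j=\{w\in W:w_j=1\}$, define $g_j(w)=\sum_{i\ne j}|w_i|$. This function is convex
and tends to infinity in both directions. Call $j$ {\bf dominant} if $g_j$ takes a
value less than $1$.

Suppose that $g_j(w)=1$. Put $s_j=-1$, and for $i\ne j$ choose $s_i$ with
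$s_iw_i=|w_i|$. Then $s_jx_j=\sum_{i\ne j}|w_i|\,s_ix_i$ is a convex combination.
So no $w_i$ is zero, and $s_jx_j$ is the interior point of a simplicial set.
Conversely, every sign vector with $s_j=-1$ that makes $s_jx_j$ interior arises in
this way from exactly one $w$.

Near such a $w$ the function $g_j$ is affine. It is not constant there, since
nearby solutions would give the same $s$. So $g_j=1$ has no solution unless $j$ is
dominant, and then it has exactly two by convexity. Counting $-s$ along with $s$,
we find that the number of simplicial sign vectors is four times the number of
dominant indices.

There are at most two dominant indices. Otherwise three vectors of $W$, restricted
to three coordinates, would form a strictly diagonally dominant matrix, and such a
matrix has rank three. Hence $p_1(\mu)\le8/2^{d+2}$.

For sharpness, let $x_i=e^{Ru_i}\omega_i$, where the $u_i$ are uniform in $[0,1]$
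and the $\omega_i$ are uniform on the unit sphere, all independent. Write either of
the two points of least norm as a linear combination of the $d$ points of greatest
norm. Almost surely the coefficients tend to zero as $R\to\infty$. So the
probability of two dominant indices tends to one, and $p_1(\mu)\to2^{1-d}$.\done

\subsection{Example: Twelve Points in $\R^{10}$}
Table~\ref{tab:ten} evaluates the count (\ref{eq:L}) for $d=10$. With eleven
clustervertices, the analogue of the three used in the plane, it is less than half
the symmetric value. Fifteen clustervertices already beat every centrally symmetric
distribution. Twenty-three give $1-q_{10}>0.00276$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $L(10,11)$ & $L(10,15)$ & $L(10,23)$ & $L(10,31)$
 & symmetric & upper bound \cite{WW}\\
\hline
$A(n-1,10)$ & 1 & 77 & 11,011 & 277,134 & -- & --\\
$2^{10}\times$ probability & 0.86 & 2.18 & 2.83 & 2.67 & 2 & 12\\
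\hline
\end{tabular}
\end{center}
\caption{twelve random points in $\R^{10}$ whose hull is a simplex\label{tab:ten}}
\end{table}

\section{Summary and Future Work}

A random simplex contains a given point with probability at most $2^{-d}$. Asking
it also to hold a fraction $a\le1/6$ of the distribution lowers the best possible
probability by a factor $e^{-\Theta(da^2)}$, up to constants. Flat clustervertices
aimed at a common centre attain this trade-off. For $\log_2d\le k\le d$ they are
therefore optimal for $S(d,k)$, up to a constant factor per interior point.

The first open question concerns the case $k=1$. By (\ref{eq:sylv}) and
(\ref{eq:WW}),
\[
\left(\sqrt{3/e}-o(1)\right)\sqrt d\ \le\ 2^d(1-q_d)\ \le\ d+2 .
\]
Is $\sqrt d$ the true order? By Theorem~\ref{thm:main}, the sets centred at any one
point contribute only $O(\sqrt d)$. A construction of larger order would need
simplices of which no point pierces more than a vanishing proportion.

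The second question concerns the constants. When $k\to\infty$ and $k=o(d)$, does
$\sqrt{k/d}\,\bigl(2^dS^\circ(d,k)\bigr)^{1/k}$ converge, and do the measures
$\nu_n$ attain the limit? We made no attempt to optimize the constants $1/7$
and $29$.

The third question returns to the plane. Three clustervertices give drawings of
$K_n$ in which asymptotically $4/9$ of all copies of $K_4$ have no crossing and
enclose one fixed point. Inequality (\ref{eq:WW}) with $m=4$ shows that the
proportion is asymptotically at most $1/2$. Is $S^\circ(2,1)=4/9$? A positive
answer would give an exact sense in which three clustervertices are optimal.

\end{document}
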